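\documentclass[11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2cm, top=3cm, bottom=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\rd}{\bar{\delta}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Minimum Degree Threshold\\ for $H$-factors with High Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brada\v{c}, Christoph and Gishboliner determined, for every graph $H$, the minimum degree threshold above which every $2$-edge-colored graph has a perfect $H$-factor with linearly more edges in one color than in the other. We give a short proof of their full result. A sampling argument reduces the problem to colored graphs in which the discrepancy of every homomorphic copy of $H$ is a sum of vertex weights, and the total weight is zero. These graphs are then handled by four identities for the weights and a greedy choice of a clique. The only results used without proof are the K\"uhn--Osthus theorem on uncolored $H$-factors, Erd\H{o}s's theorem on complete partite hypergraphs, and Hoeffding's inequality.
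\end{abstract}

\section{Introduction}

Discrepancy problems for graphs ask when every $2$-coloring of the edges of a host graph yields a subgraph of a prescribed kind in which one color clearly dominates. Erd\H{o}s, F\"uredi, Loebl and S\'os~\cite{EFLS} studied this for spanning trees of the complete graph. For hosts of large minimum degree there are now results on Hamilton cycles~\cite{BCJP,FHLT,GKM}, their powers~\cite{Bradac}, clique-factors~\cite{BCPT,CCGL} and hypergraph matchings~\cite{Han}. This paper gives a new proof of the theorem of Brada\v{c}, Christoph and Gishboliner~\cite{BCG} on general $H$-factors.

\begin{definition}
A {\em colored graph} is a pair $(G,c)$ with $c:E(G)\to\{-1,1\}$. The {\em discrepancy} of a subgraph $F\subseteq G$ is $c(F)=\sum_{e\in E(F)}c(e)$.
\end{definition}

A {\em perfect $H$-factor} of $G$ is a union of vertex-disjoint copies of $H$ covering $V(G)$. The minimum degree needed to force one was found by Hajnal and Szemer\'edi~\cite{HS} for cliques and, following work of Alon and Yuster~\cite{AY} and Koml\'os~\cite{Komlos}, by K\"uhn and Osthus~\cite{KO} for all $H$. Let $r=\chi(H)\geq 2$, let $\sigma(H)$ be the least size of a class in a proper $r$-coloring of $H$, and put $\chi_{cr}(H)=(r-1)|H|/(|H|-\sigma(H))$. Let $hcf_\chi(H)$ be the greatest common divisor of all differences between two class sizes of a proper $r$-coloring, taken to be $\infty$ if they all vanish. Set $\chi^*(H)=\chi_{cr}(H)$ if $r\geq3$ and $hcf_\chi(H)=1$, or if $r=2$, $hcf_\chi(H)\leq 2$ and the orders of the components of $H$ have greatest common divisor $1$. Otherwise set $\chi^*(H)=r$. We will only need that $r-1\leq\chi^*(H)\leq r$, and that $\chi^*(H)=r$ if every proper $r$-coloring has classes of equal size.

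\begin{theorem}[\cite{KO}, asymptotic form]\label{thm:KO}
Let $\eta>0$. If $n$ is sufficiently large and divisible by $|H|$, then every $n$-vertex graph of minimum degree at least $(1-1/\chi^*(H)+\eta)n$ has a perfect $H$-factor. The constant $1-1/\chi^*(H)$ cannot be lowered.
\end{theorem}

The {\em discrepancy threshold} $\delta^*(H)$ is the infimum of the numbers $\delta$ with the following property. For each $\eta>0$ there is $\gamma>0$ such that, for all large $n$ divisible by $|H|$, every colored $n$-vertex graph $(G,c)$ with $\delta(G)\geq(\delta+\eta)n$ has a perfect $H$-factor $F$ with $|c(F)|\geq\gamma n$. Balogh, Csaba, Pluh\'ar and Treglown~\cite{BCPT} proved that $\delta^*(K_r)=\max\{3/4,1-1/(r+1)\}$ and asked about other graphs. The answer given in~\cite{BCG} consists of Theorems~\ref{thm:2},~\ref{thm:3} and~\ref{thm:r} below, all of which we prove.

\begin{theorem}[\cite{BCG}]\label{thm:2}
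If $\chi(H)=2$, then
$$
\delta^*(H)=
\begin{cases}
3/4 & \text{if $H$ is regular,}\\
1/2 & \text{if $H$ is non-regular and $e_H(U)/|U|$ is the same for all components $U$ of $H$,}\\
1-1/\chi^*(H) & \text{otherwise.}
\end{cases}
$$
\end{theorem}

A {\em blowup} of a colored graph $(R,c)$ has an independent set $V_x$ for each $x\in V(R)$, and a complete bipartite graph of color $c(xy)$ between $V_x$ and $V_y$ for each $xy\in E(R)$.\footnote{We allow some of the sets $V_x$ to be empty. This does not affect the theorems. They mention templates only for graphs in which every vertex lies in an $r$-clique, and there empty parts can be filled by adding the same copies of $H$ to both factors.}

\begin{definition}[Template, $\delta_0(H)$]
A colored graph is a {\em template} for $H$ if one of its blowups has two perfect $H$-factors of different discrepancies. Consider all blowups $B$ of non-template colorings of $K_r$ such that $B$ has a perfect $H$-factor of discrepancy $0$. Then $\delta_0(H)$ is the supremum of $\delta(B)/|B|$ over these $B$, or $0$ if there are none.
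\end{definition}

The supremum is attained~\cite{BCG}, but we do not need this. A {\em butterfly} consists of two triangles $zxy$ and $zx'y'$ with only $z$ in common, colored so that $c(zx')=-c(zx)$, $c(zy')=-c(zy)$ and $c(x'y')=-c(xy)$.

\begin{theorem}[\cite{BCG}]\label{thm:3}
If $\chi(H)=3$, then
$$
\delta^*(H)=
\begin{cases}
3/4 & \text{if $H$ is regular,}\\
\max\{1-1/\chi^*(H),\delta_0(H),4/7\} & \text{if $H$ is non-regular and some butterfly is not a template,}\\
\max\{1-1/\chi^*(H),\delta_0(H)\} & \text{otherwise.}
\end{cases}
$$
\end{theorem}

\begin{definition}[$C_4$-condition]
Let $k\geq4$. The graph $H$ fulfills the {\em $k$-wise $C_4$-condition} if
$$e_H(A_1,A_2)+e_H(A_3,A_4)=e_H(A_1,A_3)+e_H(A_2,A_4)$$
for every ordered partition $A_1,\dots,A_k$ of $V(H)$ into independent sets, which may be empty.
\end{definition}

\begin{condition}\label{cond1}
The $(r+1)$-wise $C_4$-condition holds, and $H$ is regular or $4\mid r$.
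\end{condition}

\begin{condition}\label{cond2}
The $r$-wise $C_4$-condition holds, and $H$ is regular.
\end{condition}

\begin{theorem}[\cite{BCG}]\label{thm:r}
If $r=\chi(H)\geq4$, then
$$
\delta^*(H)=
\begin{cases}
1-1/(r+1) & \text{if Condition~\ref{cond1} holds,}\\
1-1/r & \text{if Condition~\ref{cond2} holds and Condition~\ref{cond1} fails,}\\
\max\{1-1/\chi^*(H),\delta_0(H)\} & \text{if both conditions fail.}
\end{cases}
$$
\end{theorem}

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:overview} outlines the proof and says what it takes from earlier work. Section~\ref{sec:general} contains three elementary lemmas. In Section~\ref{sec:templates} we describe non-templates by vertex weights, and in Section~\ref{sec:sampling} we express $\delta^*(H)$ in terms of these weights. The lower bounds are in Section~\ref{sec:lower} and the upper bounds in Sections~\ref{sec:delta0}--\ref{sec:nonreg}. They are combined in Section~\ref{sec:main}, and Section~\ref{sec:example} gives an example.

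\section{Notation}\label{sec:notation}

The graph $H$ is fixed throughout. It has $h$ vertices, chromatic number $r\geq2$ and average degree $\bar d=2e(H)/h$. A $k$-coloring of $H$ is always a proper vertex-coloring, and for $A\subseteq V(H)$ we put $D(A)=\sum_{v\in A}d_H(v)$. We write
$$
\alpha=\max\{1-1/\chi^*(H),\delta_0(H)\},\qquad\text{so that}\qquad 1-\frac1{r-1}\leq\alpha\leq1-\frac1r.
$$

Cliques are identified with their vertex sets, and $S+x$ and $S-x$ stand for $S\cup\{x\}$ and $S\setminus\{x\}$. For a coloring $c$ and a function $w$ on the vertices, let $c(x,S)=\sum_{y\in S-x}c(xy)$ and $w(S)=\sum_{x\in S}w(x)$. The relative minimum degree of a graph $R$ is $\rd(R)=\delta(R)/|R|$. A vertex counts as one of its own non-neighbors. If $\rd(R)>1-1/\ell$, then each vertex has fewer than $|R|/\ell$ non-neighbors. Hence any $\ell$ vertices have a common neighbor, and any clique on at most $\ell$ vertices extends to an $(\ell+1)$-clique.

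\section{Proof Overview}\label{sec:overview}

The proof in~\cite{BCG} applies the regularity and blow-up lemmas and looks for templates in the reduced graph. It builds several families of templates, each suited to a different uniformity property of $H$. When none of them is present, it analyzes the reduced graph in detail and tiles $G$ with an auxiliary complete $r$-partite graph.

We work with the dual notion. By linear algebra, a colored graph is not a template exactly when it has a {\em potential}, meaning vertex weights which sum, over any homomorphic copy of $H$, to the discrepancy of that copy. Call the graph {\em null} if it has a potential of total weight $0$. We show that $\delta^*(H)$ is the larger of $1-1/\chi^*(H)$ and the supremum of $\rd(R)$ over null graphs $R$. After this step the upper bounds involve no error terms and no embeddings. Regularity enters only inside Theorem~\ref{thm:KO}, which~\cite{BCG} also uses as a black box.

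In a null graph with $\alpha<\rd(R)\leq1-1/r$, greedily choosing light vertices produces an $r$-clique of negative discrepancy, and choosing heavy vertices produces one of positive discrepancy. Two such cliques can be taken to share $r-2$ vertices. In the hardest case, that of non-regular $H$, the potential is given on every $r$-clique by a single linear formula. Evaluating it at a shared vertex, together with two short degree counts, rules out everything except the butterfly. This replaces the structural analysis of~\cite[Sections 9 and 11]{BCG}.

Several ingredients come from earlier work. Templates originate in~\cite{BCPT}. The rearrangements in Lemma~\ref{lem:identities} are dual forms of moves used in~\cite[Section 7]{BCG}. From~\cite{BCG} we also take the lower bound constructions, the idea of examining the neighborhoods around two overlapping cliques of opposite signs, and the test coloring of $K_r$ and the sets $W_\pm$ in Section~\ref{sec:nonreg}. A formula of the same shape as Theorem~\ref{thm:reduction} was proved for hypergraph matchings by H\`an et al.~\cite{Han}, whose term ``switcher'' we use. Vertex weights forced by the absence of such gadgets also occur in Sun's work on Hamilton cycles~\cite{Sun}. For $H=K_r$, Chan, Cheng, Gishboliner and Li~\cite{CCGL} replaced explicit regularity by Erd\H{o}s's theorem, the removal lemma and absorption. Our use of random sets of constant size follows Ferber and Kwan~\cite{FK} and Lang~\cite{Lang}. The greedy choice in Lemma~\ref{lem:greedy} is familiar from linear programming proofs of tiling theorems~\cite{HHP,MS}.

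\section{General Lemmas}\label{sec:general}

The first lemma is a form of the connecting lemma used in~\cite{Bradac,BCG}.

\begin{lemma}\label{lem:connect}
Let $k\geq2$ and $\rd(R)>1-1/(k-1)$. If the $k$-cliques of $R$ are split into two non-empty classes, then some two cliques from different classes share at least $k-2$ vertices.
\end{lemma}
\begin{proof}
Take $K,K'$ from different classes with $I=K\cap K'$ as large as possible, and suppose that $|I|\leq k-3$. Pick $x\in K\setminus I$, $x'\in K'\setminus I$ and a common neighbor $z$ of $I+x+x'$. Extend $I+x+z$ and $I+x'+z$ to $k$-cliques $L$ and $L'$. Consecutive members of $K,L,L',K'$ share more than $|I|$ vertices, and some two consecutive members lie in different classes. This contradicts the choice of $K,K'$.
\end{proof}

The second lemma solves the equations in the $C_4$-condition. Its last assertion is implicit in~\cite{BCPT}.

\begin{lemma}\label{lem:additive}
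Let $k\geq4$, and let $g:E(K_k)\to\mathbb R$ satisfy $g(x_1x_2)+g(x_3x_4)=g(x_1x_3)+g(x_2x_4)$ for all distinct $x_1,\dots,x_4$. Then $g(xy)=\beta(x)+\beta(y)$ for some function $\beta$ on the vertices. If $g$ takes values in $\{-1,1\}$, then there is a vertex $z$ such that $g$ is constant on the edges at $z$ and constant on the edges avoiding $z$.
\end{lemma}
\begin{proof}
For distinct $x,y,z$ put $\beta(x)=\frac12(g(xy)+g(xz)-g(yz))$. By hypothesis this is unchanged when $y$ or $z$ is replaced by a fourth vertex, so it depends only on $x$. Clearly $\beta(x)+\beta(y)=g(xy)$. If $\beta$ took three values, or took two values twice each, then $g$ would take three values. So if $g$ is $\pm1$-valued, then $\beta$ is constant outside a single vertex.
\end{proof}

The third lemma finds a light clique in a graph of total weight zero.

\begin{lemma}\label{lem:greedy}
Let $k\geq2$, $0\leq\theta<1$ and $\rd(R)\geq1-1/(k-\theta)$. If $w:V(R)\to\mathbb R$ has total sum $0$, then there are a $k$-clique $K$ and a vertex $x\in K$ with $w(K)-\theta w(x)\leq0$.
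\end{lemma}
\begin{proof}
Every vertex has at most $m=|R|/(k-\theta)$ non-neighbors. Let $N_0=V(R)$. For $i=1,\dots,k$, choose $x_i\in N_{i-1}$ of least weight $w_i=w(x_i)$, and let $N_i=N_{i-1}\cap N(x_i)$. This is possible because $|N_i|\geq(k-\theta-i)m>0$ for $i<k$. We have $w_1\leq\dots\leq w_k$, and $w\geq w_{i+1}$ on $N_i$. Hence
\begin{align*}
0=w(V(R))&\geq|N_0|w_1+\sum_{i=1}^{k-1}|N_i|(w_{i+1}-w_i)\\
&\geq m\Big((k-\theta)w_1+\sum_{i=1}^{k-1}(k-\theta-i)(w_{i+1}-w_i)\Big)=m(w_1+\dots+w_k-\theta w_k).\qedhere
\end{align*}
\end{proof}

\section{Templates and potentials}\label{sec:templates}

\begin{definition}[Potential, null graph]
A {\em potential} of a colored graph $(R,c)$ is a function $w:V(R)\to\mathbb Q$ such that every homomorphism $\phi:H\to R$ satisfies
\begin{equation}\label{eq:potential}
\sum_{v\in V(H)}w(\phi(v))=\sum_{uv\in E(H)}c(\phi(u)\phi(v)).
\end{equation}
A colored graph with at least one vertex is {\em null} if it has a potential $w$ with $w(V(R))=0$.
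\end{definition}

For a null graph, $c$ and $w$ always denote its coloring and such a potential. A potential restricts to every subgraph. It also lifts to every blowup, by giving weight $w(x)$ to each vertex of $V_x$. Summing~\eqref{eq:potential} over the copies of $H$ shows that
\begin{equation}\label{eq:blowup}
\text{every perfect $H$-factor of a blowup of $(R,c)$ has discrepancy }\sum_{x\in V(R)}|V_x|\,w(x).
\end{equation}

\begin{lemma}\label{lem:duality}
A colored graph has a potential if and only if it is not a template.
\end{lemma}
\begin{proof}
A graph with a potential is not a template, by~\eqref{eq:blowup}. Suppose that the linear system~\eqref{eq:potential} has no rational solution. Then some combination of its equations with integer coefficients $z_\phi$ has identically zero left side and non-zero right side. In particular $\sum_\phi z_\phi|\phi^{-1}(x)|=0$ for every vertex $x$. Take the blowup with $|V_x|=\sum_{z_\phi>0}z_\phi|\phi^{-1}(x)|$. It can be tiled by placing $z_\phi$ copies of $H$ according to each $\phi$ with $z_\phi>0$, and also by placing $-z_\phi$ copies according to each $\phi$ with $z_\phi<0$. The two discrepancies differ by the non-zero right side.
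\end{proof}

\begin{lemma}\label{lem:identities}
Let $w$ be a potential of $(R,c)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item Every clique $K$ on $k\geq r$ vertices satisfies $w(K)=\frac{\bar d}{k-1}\,c(K)$.
\item If $H$ is non-regular, $|S|=r-1$, and $S+x$, $S+y$ are $r$-cliques, then $w(x)=w(y)$. In particular, $w$ is then constant on every $(r+1)$-clique.
\item If $r\geq3$, $A,A'$ are classes of an $r$-coloring of $H$, and $x,y$ lie in an $r$-clique $K$, then
$$(|A|-|A'|)\big(w(x)-w(y)\big)=\frac{D(A)-D(A')}{r-2}\big(c(x,K)-c(y,K)\big).$$
\item If $H$ violates the $k$-wise $C_4$-condition, then $c(x_1x_2)+c(x_3x_4)=c(x_1x_3)+c(x_2x_4)$ for every $k$-clique $\{x_1,\dots,x_k\}$, in any order.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a)--(c) we fix an $r$-coloring of $H$ and take expectations in~\eqref{eq:potential}.

(a) Send the classes to $K$ by a uniformly random injection. This gives $h\,w(K)/k=e(H)\,c(K)/\binom k2$.

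(b) Let $v\in V(H)$. Send the class of $v$ to $x$, and the other classes to $S$ by a uniformly random bijection. Then move $v$ alone to $y$. Subtracting the two equations gives
$$w(x)-w(y)=\frac{d_H(v)}{r-1}\big(c(x,S)-c(y,S)\big).$$
This holds for two different values of $d_H(v)$, so both sides vanish.

(c) Assume $A\neq A'$ and $x\neq y$. Send $A$ to $x$, $A'$ to $y$, and the other classes to $S=K-x-y$ by a uniformly random bijection. Then exchange the images of $A$ and $A'$, and subtract. The identity follows, since $A$ sends $D(A)-D(A')$ more edges to the other classes than $A'$ does, and $c(x,S)-c(y,S)=c(x,K)-c(y,K)$.

(d) Take a $k$-coloring $A_1,\dots,A_k$ violating the condition, and send $A_i$ to $x_i$. Obtain three more homomorphisms by exchanging $x_1$ with $x_4$, or $x_2$ with $x_3$, or both. Add the four equations~\eqref{eq:potential} with signs $+,-,-,+$. A vertex or edge of $H$ which is unaffected by one of the two exchanges contributes $0$. Only edges between $A_1\cup A_4$ and $A_2\cup A_3$ remain. With $e_{ij}=e_H(A_i,A_j)$, we get
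$$0=(e_{12}+e_{34}-e_{13}-e_{24})\big(c(x_1x_2)+c(x_3x_4)-c(x_1x_3)-c(x_2x_4)\big),$$
and the first factor is non-zero.
\end{proof}

\section{Sampling and its application}\label{sec:sampling}

Let $\nu=\nu(H)$ be the supremum of $\rd(R)$ over all null graphs $R$. A single vertex is null, so $\nu\geq0$. The blowups in the definition of $\delta_0(H)$ are null by Lemma~\ref{lem:duality} and~\eqref{eq:blowup}, so $\nu\geq\delta_0(H)$. This gives the second equality below.

\begin{theorem}\label{thm:reduction}
For every $H$ we have $\delta^*(H)=\max\{1-1/\chi^*(H),\nu\}=\max\{\alpha,\nu\}$.
\end{theorem}

The proof uses two classical facts.

\begin{lemma}[Erd\H{o}s~\cite{Erdos}]\label{lem:erdos}
Fix $q,b\in\mathbb N$. A subset of $[n]^q$ which contains no product $U_1\times\dots\times U_q$ with $|U_1|=\dots=|U_q|=b$ has size $o(n^q)$.
\end{lemma}

\begin{lemma}[Hoeffding~\cite{Hoeffding}]\label{lem:hoeffding}
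Let $A\subseteq U$ be finite sets, let $\eta>0$, and let $S$ be a uniformly random $s$-subset of $U$. Then $|A\cap S|\geq(|A|/|U|-\eta)s$ with probability at least $1-e^{-2\eta^2s}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Put $\delta=\max\{1-1/\chi^*(H),\nu\}$. A blowup of a null graph $R$ with equal parts has relative minimum degree $\rd(R)$, and by~\eqref{eq:blowup} it has no perfect $H$-factor of non-zero discrepancy. Together with the sharpness of Theorem~\ref{thm:KO}, this gives $\delta^*(H)\geq\delta$.

For the converse, let $\eta>0$ and choose constants
$$1/n\ll\gamma\ll1/b\ll1/s\ll\eta,\,1/h,\qquad\text{with $h\mid s$ and $h\mid n$.}$$
Let $(G,c)$ have $n$ vertices and $\rd(G)\geq\delta+3\eta$. We look for a perfect $H$-factor $F$ with $|c(F)|\geq\gamma n$. A {\em switcher} is a colored graph on at most $b$ vertices with two perfect $H$-factors of different discrepancies. There are finitely many templates on $2s$ vertices, and we take $b$ so large that each has a blowup which is a switcher.

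Suppose first that $G$ contains $\lceil2\gamma n\rceil$ vertex-disjoint switchers. The rest of $G$ has a perfect $H$-factor by Theorem~\ref{thm:KO}. Complete it once with the factor of larger discrepancy in every switcher, and once with the factor of smaller discrepancy. The results differ in discrepancy by at least $2\gamma n$, so one of them is as required.

We may therefore assume that some set $Z$ of at most $2b\gamma n$ vertices meets all switchers in $G$. By Lemma~\ref{lem:erdos}, each template on $2s$ vertices has $o(n^{2s})$ labeled copies in $G-Z$, as otherwise $G-Z$ would contain its blowup with parts of size $b$. So a uniformly random $2s$-subset of $V(G)$ induces a template with probability at most $4sb\gamma+o(1)$.

Partition $V(G)$ uniformly at random into sets $S_0,S_1,\dots,S_t$ of size $s$ and a set $T$ with $n/s^2\leq|T|<n/s^2+s$. Call $j\in[t]$ {\em good} if $G[S_0\cup S_j]$ is not a template and each of its vertices has at least $(\delta+\eta)s$ neighbors in each of $S_0$ and $S_j$. To bound the probability that a degree condition fails, reveal one of the $2s$ vertices and apply Lemma~\ref{lem:hoeffding} to the rest of $S_0$ or $S_j$. Thus $j$ fails to be good with probability at most
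$$4se^{-2\eta^2(s-1)}+4sb\gamma+o(1)\leq\frac1{2s^3}.$$
By Markov's inequality, with probability at least $1/2$ all but at most $t/s^3$ indices are good. By Lemma~\ref{lem:hoeffding}, with probability $1-o(1)$ every vertex of $G$ has at least $(\delta+2\eta)|T|$ neighbors in $T$. Fix a partition with both properties.

Theorem~\ref{thm:KO} gives a perfect $H$-factor $F_j$ of $G[S_j]$ for $j=0$ and for every good $j$. We claim that $c(F_0)c(F_j)>0$ for every good $j$. If not, there are integers $a,a'\geq0$, not both zero, with $a\,c(F_0)+a'c(F_j)=0$. Blow up $G[S_0\cup S_j]$, using parts of size $a$ for $S_0$ and parts of size $a'$ for $S_j$. By Lemma~\ref{lem:duality} the graph $G[S_0\cup S_j]$ has a potential $w$, and its lift has total weight $a\,w(S_0)+a'w(S_j)=a\,c(F_0)+a'c(F_j)=0$. So the blowup is null. Its relative minimum degree is at least $\delta+\eta>\nu$, a contradiction.

Let $T'$ consist of the vertices lying in no $S_j$ with $j$ good. Then $|T'\setminus T|\leq s+n/s^3\leq\eta|T|$, so $|T'|\leq2n/s^2$ and $\rd(G[T'])\geq(\delta+2\eta)/(1+\eta)\geq\delta+\eta$. By Theorem~\ref{thm:KO}, $G[T']$ has a perfect $H$-factor, and this has at most $h|T'|\leq n/(4s)$ edges. Add to it the factors $F_j$ with $j$ good. There are at least $n/(2s)$ of them, and their discrepancies are non-zero integers of one sign. The resulting perfect $H$-factor $F$ of $G$ has $|c(F)|\geq n/(4s)\geq\gamma n$.
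\end{proof}

\section{Lower bounds}\label{sec:lower}

The constructions are those of~\cite[Section 8]{BCG}. In (e) we use a variant which treats all residues of $k$ at once; for cliques it appears in~\cite{CCGL}.

\begin{lemma}\label{lem:lower}
The following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $H$ is regular, then $\delta^*(H)\geq3/4$.
\item If there is $\rho$ with $e_H(U)=\rho|U|$ for all components $U$ of $H$, then $\delta^*(H)\geq1/2$.
\item If some butterfly is not a template, then $\delta^*(H)\geq4/7$.
\item If $H$ fulfills the $k$-wise $C_4$-condition and $k\equiv1\pmod4$, then $\delta^*(H)\geq1-1/k$.
\item If $H$ fulfills the $k$-wise $C_4$-condition and is regular, then $\delta^*(H)\geq1-1/k$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a)--(d) we exhibit null graphs and use $\delta^*(H)\geq\nu$.

(a) Let $\beta$ take the values $\frac32,-\frac12,-\frac12,-\frac12$ on the vertices of $K_4$, and put $c(xy)=\beta(x)+\beta(y)\in\{-1,1\}$. As $H$ is $\bar d$-regular, $\bar d\beta$ is a potential. Its total is $0$.

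(b) Take two disjoint cliques of the same large order, one of color $1$ and one of color $-1$. Give their vertices weights $\rho$ and $-\rho$, respectively.

(c) By Lemma~\ref{lem:duality} the butterfly has a potential $w$. The automorphism $\pi$ exchanging $x$ with $x'$ and $y$ with $y'$ reverses all colors. Hence $-w\circ\pi$ is a potential, and so is $\frac12(w-w\circ\pi)$. The latter vanishes at $z$ and has total $0$. Replacing $z$ by three vertices gives a $4$-regular null graph on $7$ vertices.

(d) Arrange the vertices of $K_k$ in a cycle, and give color $1$ exactly to the pairs at distance at most $(k-1)/4$. Then $c(i,K_k)=0$ for all $i$. If $A_1,\dots,A_k$ are the fibers of a homomorphism $H\to K_k$, then $e_H(A_i,A_j)=\beta(i)+\beta(j)$ for some $\beta$, by Lemma~\ref{lem:additive}. So the right side of~\eqref{eq:potential} is $\sum_i\beta(i)c(i,K_k)=0$, and $w=0$ is a potential.

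(e) Let $t$ be a large multiple of $h$, and take the complete $k$-partite graph with parts $V_1,\dots,V_k$ of size $2(k-1)t$. Color the edges among $V_2,\dots,V_k$ as a blowup of a coloring of $K_{k-1}$ of discrepancy $\eps\in\{0,1\}$. Give color $1$ to all edges at $(k-1-\eps)t$ of the vertices of $V_1$, and color $-1$ to all edges at the other $(k-1+\eps)t$. Let $F$ be any perfect $H$-factor. Applying Lemma~\ref{lem:additive} to each copy of $H$ and summing gives $e_F(V_i,V_j)=\beta(i)+\beta(j)$ for some $\beta$. As $F$ is $\bar d$-regular, $\bar d|V_i|=(k-2)\beta(i)+\sum_j\beta(j)$ for all $i$. So $\beta$ is constant, and $e_F(V_i,V_j)=2t\bar d$ for all $i\neq j$. Therefore $c(F)=\eps\cdot2t\bar d-2\eps t\cdot\bar d=0$.
\end{proof}

\section{The parameter $\delta_0$}\label{sec:delta0}

The upper bounds use $\delta_0(H)$ only through the next lemma. It says that no vertex of a colored $K_r$ carries too large a share of the weight.

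\begin{lemma}\label{lem:delta0}
Let $0\leq\theta<1$ satisfy $1-1/(r-\theta)>\alpha$. If $w$ is a potential of a colored $r$-clique $K$, then $w(K)\neq0$, and $\theta\, w(x)/w(K)<1$ for every $x\in K$.
\end{lemma}
\begin{proof}
Otherwise $w(K)=\tau w(x)$ for some $x\in K$ and some rational $\tau\in[0,\theta]$. Let $B$ be the blowup of $K$ with $|V_x|=(1-\tau)M$ and all other parts of size $M$, where $M$ is large and all sizes are multiples of $h$. Then $\rd(B)=1-1/(r-\tau)>\alpha$. By Theorem~\ref{thm:KO}, $B$ has a perfect $H$-factor, and by~\eqref{eq:blowup} its discrepancy is $M(w(K)-\tau w(x))=0$. Since $K$ is not a template, we get $\delta_0(H)\geq\rd(B)>\alpha$, a contradiction.
\end{proof}

Call a null graph $R$ {\em exceptional} if $\alpha<\rd(R)\leq1-1/r$. Since $\alpha\geq1-1/(r-1)$, we can then write
\begin{equation}\label{eq:theta}
\rd(R)=1-\frac1{r-\theta}\qquad\text{with }0\leq\theta<1.
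\end{equation}

\begin{corollary}\label{cor:pair}
Every exceptional graph contains $r$-cliques $K,K'$ with $c(K)>0>c(K')$ and $|K\cap K'|\geq r-2$.
\end{corollary}
\begin{proof}
Let $L$ be an $r$-clique and $x\in L$. By Lemmas~\ref{lem:delta0} and~\ref{lem:identities}(a), the numbers $w(L)-\theta w(x)$, $w(L)$ and $c(L)$ are non-zero and have the same sign. Lemma~\ref{lem:greedy}, applied to $w$ and to $-w$, shows that both signs occur. Now apply Lemma~\ref{lem:connect}.
\end{proof}

\section{Violating the $C_4$-condition}\label{sec:noC4}

\begin{lemma}\label{lem:noC4}
Suppose that $H$ violates the $k$-wise $C_4$-condition, where $k\geq4$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $k\geq\max\{5,r+1\}$, then $\nu\leq1-1/(k-1)$.
\item If $k=r$, then there is no exceptional graph.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be a $k$-clique in a null graph $R$. By Lemmas~\ref{lem:identities}(d) and~\ref{lem:additive}, there is $z\in K$ such that the edges of $K$ at $z$ have a common color, and the edges of $K-z$ have a common color $\eps(K)$. The colors on any triangle of $K$ multiply to $\eps(K)$. So two $k$-cliques sharing three vertices have the same value of $\eps$. Moreover, every $L\subseteq K$ of size $\ell\geq4$ satisfies
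\begin{equation}\label{eq:star}
\eps(K)\,c(L)\geq\binom{\ell-1}2-(\ell-1)=\frac{(\ell-1)(\ell-4)}2.
\end{equation}

(a) Suppose that $\rd(R)>1-1/(k-1)$, and pick $\theta\in[0,1)$ with $\rd(R)\geq1-1/(k-\theta)$. As $k-2\geq3$, Lemma~\ref{lem:connect} shows that $\eps$ is the same for all $k$-cliques. Negating $c$ and $w$ if necessary, assume that it is $1$. By~\eqref{eq:star} and Lemma~\ref{lem:identities}(a), every $k$-clique $K$ and $x\in K$ satisfy $w(K)>0$ and $w(K-x)\geq0$. Hence
$$w(K)-\theta w(x)=(1-\theta)w(K)+\theta w(K-x)>0,$$
contrary to Lemma~\ref{lem:greedy}.

(b) Suppose that $R$ is exceptional, and take $K,K'$ from Corollary~\ref{cor:pair}. By~\eqref{eq:star}, $\eps(K)=1$ and $\eps(K')=-1$. So $K,K'$ share at most two vertices, and $r=4$. A $4$-clique of the above form is monochromatic or has discrepancy $0$. Thus $K$ and $K'$ are monochromatic in opposite colors, which is impossible as they share an edge.
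\end{proof}

\begin{corollary}\label{cor:general}
For every $H$ we have $\delta^*(H)\leq\max\{3/4,1-1/(r+1)\}$.
\end{corollary}
\begin{proof}
Let $k=\max\{5,r+2\}$. There is a $k$-coloring of $H$ with $e_H(A_1,A_2)>0$ and $A_3=A_4=\emptyset$, and it violates the $C_4$-condition. Apply Lemma~\ref{lem:noC4}(a) and Theorem~\ref{thm:reduction}.
\end{proof}

\section{Non-regular $H$}\label{sec:nonreg}

\begin{lemma}\label{lem:nonreg1}
If $H$ is non-regular and $4\nmid r$, then $\nu\leq1-1/r$.
\end{lemma}
\begin{proof}
Let $R$ be null with $\rd(R)>1-1/r$. Then $R$ is connected and each edge lies in an $(r+1)$-clique. By Lemma~\ref{lem:identities}(b), $w$ is constant, so $w=0$. By Lemma~\ref{lem:identities}(a), all cliques on $r$ or $r+1$ vertices have discrepancy $0$. So $\binom r2$ and $\binom{r+1}2$ are both even, which means that $4\mid r$.
\end{proof}

\begin{lemma}\label{lem:nonreg2}
Let $H$ be non-regular. Suppose that $r=3$, or that $r\geq4$ and $H$ fulfills the $r$-wise $C_4$-condition. If $R$ is exceptional, then $r=3$, some butterfly is not a template, and $\rd(R)\leq4/7$.
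\end{lemma}
\begin{proof}
Take $\theta$ from~\eqref{eq:theta} and $K,K'$ from Corollary~\ref{cor:pair}. By Lemma~\ref{lem:identities}(a) we have $w(K)>0>w(K')$, so by Lemma~\ref{lem:identities}(b) the set $S=K\cap K'$ has exactly $r-2$ vertices. Write $K=S+x+y$ and $K'=S+x'+y'$. Call an $r$-clique {\em flat} if $w$ is constant on it. By Lemma~\ref{lem:identities}(b), an $r$-clique which is not flat lies in no $(r+1)$-clique. As $S\neq\emptyset$, the cliques $K,K'$ are not both flat. Negating $c$ and $w$ and exchanging $K$ with $K'$ if necessary, we assume that $K'$ is not flat.

\begin{claim}\label{claim:theta}
We have $\theta\geq1/2$. If $K$ is not flat either, then $\theta\geq2/3$.
\end{claim}
\begin{proof}
Every vertex of $R$ has at most $m=|R|/(r-\theta)$ non-neighbors. So the graph $J$ induced on the common neighborhood of $S$ has minimum degree at least $|R|-(r-1)m=(1-\theta)m$. By Lemma~\ref{lem:identities}(b), intersecting edges $e,e'$ of $J$ satisfy $w(S\cup e)=w(S\cup e')$. Hence $xy$ and $x'y'$ lie in different components of $J$, and $x$ has no neighbor in $N_J(x')$ or $N_J(y')$. These two sets are disjoint because $K'$ is not flat, so $2(1-\theta)m\leq m$. If $K$ is not flat, then $x$ also has no neighbor in $N_J(y)$. This set lies in the component of $xy$, so it is disjoint from the other two, and $3(1-\theta)m\leq m$.
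\end{proof}

By Claim~\ref{claim:theta} and Lemma~\ref{lem:delta0}, every potential $w'$ of any coloring of $K_r$ satisfies
\begin{equation}\label{eq:share}
w'(K_r)\neq0\qquad\text{and}\qquad w'(v)/w'(K_r)<2\quad\text{for all vertices }v.
\end{equation}

Since $\alpha<1-1/r$, we have $\chi^*(H)<r$, so some $r$-coloring of $H$ has two classes of different sizes. Applying Lemma~\ref{lem:identities}(c) to them gives a single $\lambda\in\mathbb Q$ such that, for every $r$-clique $L$ of $R$, the value $w(v)-\lambda c(v,L)$ is the same for all $v\in L$. Define $\kappa$ and $\mu$ by
$$\kappa=\frac{\bar d}{r-1}=2\lambda+r\mu,$$
and note that $\kappa>0$. By Lemma~\ref{lem:identities}(a), the $r$ equal values sum to $(\kappa-2\lambda)c(L)$. Therefore
\begin{equation}\label{eq:formula}
w(v)=\lambda\,c(v,L)+\mu\,c(L)\qquad\text{for every $r$-clique $L$ of $R$ and every }v\in L.
\end{equation}

\medskip\noindent{\bf Case 1: $r\geq4$.}
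We first show that~\eqref{eq:formula} defines a potential for {\em every} coloring of $K_r$. Let $A_1,\dots,A_r$ be any $r$-coloring of $H$. As $K'$ is not flat,~\eqref{eq:formula} shows that $c(v,K')$ is not the same for all $v\in K'$. So Lemma~\ref{lem:identities}(c), applied in $K'$, gives
$$D(A_i)-D(A_j)=(r-2)\lambda\,(|A_i|-|A_j|)\qquad\text{for all }i,j.$$
By Lemma~\ref{lem:additive} we can write $e_H(A_i,A_j)=\beta(i)+\beta(j)$, and then $D(A_i)-D(A_j)=(r-2)(\beta(i)-\beta(j))$. Hence $\beta(i)-\lambda|A_i|$ does not depend on $i$, so $e_H(A_i,A_j)=\lambda(|A_i|+|A_j|)+C$ for some $C$. Summing over all pairs and using $e(H)=(r-1)\kappa h/2$ gives $C=\mu h$. Thus every edge-coloring $c'$ of $K_r$ satisfies
\begin{equation}\label{eq:all}
\sum_{i<j}c'(ij)\,e_H(A_i,A_j)=\sum_i|A_i|\big(\lambda\,c'(i,K_r)+\mu\,c'(K_r)\big).
\end{equation}
In other words, $w'(i)=\lambda c'(i,K_r)+\mu c'(K_r)$ is a potential. Its total is $\kappa\,c'(K_r)$.

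By~\eqref{eq:share}, no coloring of $K_r$ has discrepancy $0$. So $\binom r2$ is odd, and $r\geq6$. Choose $c'$ with $c'(K_r)=1$ in which all edges at one vertex have color $1$; this is possible as $r-1\leq\frac12\binom r2$. At this vertex,~\eqref{eq:share} reads $(r-1)\lambda+\mu<2(2\lambda+r\mu)$, that is,
$$(r-5)\lambda<(2r-1)\mu.$$
If $\mu\leq0$, this gives $\lambda<0$, contradicting $\kappa>0$. Hence $\mu>0$.

Now put $\Delta=c(K)-c(K')>0$, and for $z\in S$ let $g_z=c(zx)+c(zy)-c(zx')-c(zy')$, an even integer. Evaluating $w(z)$ by~\eqref{eq:formula} in both $K$ and $K'$ gives $\lambda g_z+\mu\Delta=0$. As $\mu\Delta>0$, all the $g_z$ equal one non-zero number $g$. We have $\Delta=(r-2)g+c(xy)-c(x'y')$, so $\Delta>0$ forces $g\geq2$. Then $\Delta\geq(r-3)g\geq rg/2$, and
$$0=\lambda g+\mu\Delta\geq(2\lambda+r\mu)\,g/2>0,$$
a contradiction.

\medskip\noindent{\bf Case 2: $r=3$.}
Put $p=\mu/\kappa$. A vertex $v$ of a triangle of positive discrepancy is of one of three kinds, and~\eqref{eq:formula} gives its weight:
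$$
\begin{array}{c|ccc}
\text{colors of the two edges at }v & 1,1 & 1,-1 & 1,1\\
\text{color of the opposite edge} & 1 & 1 & -1\\ \hline
w(v)/\kappa & 1 & p & 1-2p
\end{array}
$$
For triangles of negative discrepancy, the three kinds are obtained by negating all entries. The triangle $K'$ is not flat, so it is not monochromatic. It therefore has a vertex of the third kind, and $w(K')=-\kappa$. Now~\eqref{eq:share} gives $1-2p<2$, so $p\neq-1$.

Let $S=\{z\}$, and suppose first that $z$ is of the same kind in $K$ and in $K'$. Then the two triangles form a butterfly. It has a potential, so it is not a template. Also $w(z)=-w(z)$, so $w(z)=0$ and $K$ is not flat. Claim~\ref{claim:theta} gives $\theta\geq2/3$, that is, $\rd(R)\leq4/7$. This is the desired conclusion.

Suppose now that the kinds differ. Then one of the pairwise sums $1+p$, $2-2p$, $1-p$ of the last row vanishes, so $p=1$. By the table, in every triangle of $R$ the edge opposite a vertex $v$ has color $w(v)/\kappa$. As $\rd(R)>1/2$, every vertex and every edge lies in a triangle. So the sets $W_\pm=\{v:w(v)=\pm\kappa\}$ partition $V(R)$, and both have size $|R|/2$ because the total weight is $0$. Each vertex $v$ therefore has a neighbor in $W_+$ and a neighbor in $W_-$. Completing these two edges to triangles shows that $v$ is incident to edges of both colors.

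Let $\psi(v)=|N(v)\cap W_+|-|N(v)\cap W_-|$. If $uv$ has color $1$, then $u$ and $v$ have no common neighbor in $W_-$, so
$$\psi(u)+\psi(v)\geq d_R(u)+d_R(v)-2|W_-|>0.$$
In the same way, $\psi(u)+\psi(v)<0$ if $uv$ has color $-1$. But if $v$ maximizes $|\psi|$, then $\psi(u)+\psi(v)$ cannot take both signs as $u$ varies. So all edges at this vertex have one color, a contradiction.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We use throughout that $\delta^*(H)=\max\{\alpha,\nu\}$, by Theorem~\ref{thm:reduction}. In particular, if $\nu\leq1-1/r$ then $\delta^*(H)\leq1-1/r$, and if in addition there is no exceptional graph then $\delta^*(H)=\alpha$.

\subsection{Proof of Theorem~\ref{thm:2}}

If $H$ is regular, apply Corollary~\ref{cor:general} and Lemma~\ref{lem:lower}(a). Let $H$ be non-regular, so that $\nu\leq1/2$ by Lemma~\ref{lem:nonreg1}. The second case of the theorem now follows from Lemma~\ref{lem:lower}(b).

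Blowups of $K_2$ are monochromatic, so $\delta_0(H)=0$ and $\alpha=1-1/\chi^*(H)$. It remains to show that an exceptional graph can exist only in the second case. By Corollary~\ref{cor:pair}, such a graph has edges $e,e'$ with $c(e)=1$ and $c(e')=-1$. By Lemma~\ref{lem:identities}(a), $w(e)=\bar d$ and $w(e')=-\bar d$. Let $U$ be a component of $H$, and fix a homomorphism from $H-U$ to $e$. Extend it by sending the two sides of $U$ to the ends of $e$ in random order, or to the ends of $e'$ in random order. Taking expectations in~\eqref{eq:potential} and subtracting gives
$$2e_H(U)=\frac{|U|}2\big(w(e)-w(e')\big)=\bar d\,|U|.$$
So $e_H(U)/|U|$ is the same for all components. \qed

\subsection{Proof of Theorem~\ref{thm:3}}

The regular case again follows from Corollary~\ref{cor:general} and Lemma~\ref{lem:lower}(a). Let $H$ be non-regular, so that $\nu\leq2/3$ by Lemma~\ref{lem:nonreg1}. If every butterfly is a template, then Lemma~\ref{lem:nonreg2} shows that there is no exceptional graph, and $\delta^*(H)=\alpha$. Otherwise the same lemma gives $\nu\leq\max\{\alpha,4/7\}$, and with Lemma~\ref{lem:lower}(c) we obtain $\delta^*(H)=\max\{\alpha,4/7\}$. \qed

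\subsection{Proof of Theorem~\ref{thm:r}}

If Condition~\ref{cond1} holds, then $\delta^*(H)=1-1/(r+1)$ by Corollary~\ref{cor:general} and Lemma~\ref{lem:lower}(d) or (e) with $k=r+1$.

Suppose that it fails. Then either $H$ violates the $(r+1)$-wise $C_4$-condition, or $H$ is non-regular and $4\nmid r$. So $\nu\leq1-1/r$, by Lemma~\ref{lem:noC4}(a) or Lemma~\ref{lem:nonreg1}. If Condition~\ref{cond2} holds, then Lemma~\ref{lem:lower}(e) with $k=r$ gives $\delta^*(H)=1-1/r$. If it also fails, then either $H$ violates the $r$-wise $C_4$-condition, or $H$ fulfills it and is non-regular. By Lemma~\ref{lem:noC4}(b) or Lemma~\ref{lem:nonreg2} there is no exceptional graph, and $\delta^*(H)=\alpha$. \qed

\section{An example}\label{sec:example}

Potentials are also convenient for computing $\delta_0(H)$. One example in~\cite[Section 13]{BCG} is a non-regular graph $H$ with a unique $3$-coloring up to relabeling. Its classes have sizes $5,20,21$, and the pairs $A_1A_2$, $A_1A_3$, $A_2A_3$ span $28$, $42$ and $252$ edges. Here $1-1/\chi^*(H)=51/92$ and $e_H(A_i,A_j)=14(|A_i|+|A_j|)-7h$. As in~\eqref{eq:all}, every colored triangle $K$ has the potential $14c(v,K)-7c(K)$. Its values are $\pm(7,7,7)$ if $K$ is monochromatic and $\pm(21,-7,-7)$ otherwise. By~\eqref{eq:blowup}, discrepancy $0$ occurs only in the second case, when the first part holds a quarter of the vertices. The best proportions are $2:3:3$, with relative minimum degree $5/8>51/92$, and large such blowups of order divisible by $h$ have perfect $H$-factors by Theorem~\ref{thm:KO}. So $\delta_0(H)=5/8$, and Theorem~\ref{thm:3} gives $\delta^*(H)=5/8$.

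\end{document}
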